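\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\hb}{\mathsf h}
\newcommand{\cb}{\mathsf c}
\newcommand{\db}{\mathsf d}
\newcommand{\eb}{\mathsf e}
\newcommand{\ho}{\mathsf H}
\newcommand{\co}{\mathsf C}
\newcommand{\fo}{\mathsf F}
\newcommand{\so}{\mathsf S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the peanosphere scaling limit for\\ active spanning trees with bending energy}
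\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne, Kassel, Miller, and Wilson encoded planar maps decorated by a spanning tree with activity weight $y$ and bending weight $z$ by a generalized hamburger-cheeseburger model. They proved that the encoding walk scales to a correlated Brownian motion when $y\le 1\le z$ or $y=0$. We give a short proof of this result which works for all $y\le z$. For $y<z$, a renewal identity shows that the age of the freshest burger has finite mean, and it follows that the walk is a martingale up to a bounded error. The same computation shows that the limiting correlation is $(y-z)/(1+z)$, which was previously known in this range only for $y=0$ or $z=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper concerns a two-dimensional walk which records the inventory of a restaurant selling two kinds of burgers. Under Sheffield's bijection~\cite{She}, the two coordinates of the walk are the contour functions of a spanning tree of an infinite random planar map and of its dual tree. A Brownian motion with correlation $-\cos(4\pi/\kappa)$ encodes, in an analogous way, a Liouville quantum gravity surface decorated by a space-filling $\mathrm{SLE}_\kappa$~\cite{DMS,GHMS}. Convergence of the walk to such a Brownian motion is called convergence of the decorated map in the \emph{peanosphere sense}. Our arguments involve only the walk.

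The first theorem of this kind is~\cite[Thm.~2.5]{She}, which treats critical Fortuin--Kasteleyn maps. See~\cite{MZ} for a version with more burger types and~\cite{DHPW} for finer results at the phase transition. Gwynne, Kassel, Miller, and Wilson~\cite{GKMW} enlarged Sheffield's model so as to encode the active spanning trees of~\cite{KW}, with a weight $y$ for activity and a second weight $z$ for bending. Their main theorem gives a Brownian scaling limit for $y\le1\le z$, with a covariance expressed through a constant $\chi$ which they determined for $y=0$ and for $z=1$. A separate argument covers $y=0$ and all $z$.

The proof of the main theorem in~\cite[\S~3]{GKMW} is the only one we know of. It goes through a monotonicity lemma for reduced words, a bound on the number of unidentified symbols, a sequence of optional stopping arguments, and moment and tail estimates for the length of a reduced word, before proving tightness and identifying the subsequential limits. We replace these steps by one computation, which shows that \emph{the age of the freshest burger has finite mean} when $y<z$. The walk is then within bounded distance of a martingale, and the martingale invariance principle applies. No result of~\cite{She} or~\cite{GKMW} is used in the proof.

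Several of the ideas are borrowed. Looking back to the freshest burger, bounding the discrepancy by the burger count on the way, and using that the count has mean zero all come from Sheffield's variance calculation~\cite[\S~3.1]{She}. That calculation is adapted in~\cite[\S\S~3.3--3.4]{GKMW} by looking back to the freshest \emph{non-duplicate} burger. The expectation that a finite word rarely has an empty stack appears, without proof, in~\cite[Remark~3.7]{GKMW}. The product of the two coordinates is a classical test function for exit times from a quadrant, stopping at an independent geometric time is a standard device of fluctuation theory, and the martingale approximation is Gordin's~\cite{Gor}. What we add is an exact renewal identity at the freshest burger, duplicate or not, and its use to bound the mean age of that burger.

\subsection{Basic notation}

For a random variable $Y$ and an event $A$, we abbreviate $\E(Y\mathbf 1_A)$ to $\E(Y;A)$. Hamburgers have \emph{type} $+1$ and cheeseburgers have type $-1$. A word $x_i\cdots x_j$ with $j<i$ is empty.

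\subsection{Generalized burger model}
\label{sec-model}

We recall the model of~\cite[\S~1.3]{GKMW}. Let $\Theta_0=\{\hb,\cb,\ho,\co\}$ and $\Theta=\Theta_0\cup\{\db,\eb,\fo,\so\}$. The lower case symbols are \emph{burgers} and the upper case symbols are \emph{orders}. A finite word is \emph{read} from left to right, starting from an empty stack, by the following rules.
\begin{itemize}
\item The symbol $\hb$ (resp.\ $\cb$) puts a hamburger (resp.\ cheeseburger) on top of the stack.
\item The symbol $\ho$ (resp.\ $\co$) consumes the highest hamburger (resp.\ cheeseburger) in the stack, if there is one.
\item The symbols $\db,\eb,\fo,\so$ are \emph{identified} as, and act as, $\hb,\cb,\ho,\co$ respectively if the top burger is a hamburger, and $\cb,\hb,\co,\ho$ respectively if it is a cheeseburger. They are skipped if the stack is empty.
\end{itemize}
In the terminology of~\cite{GKMW}, the final stack is the string of $\hb$'s and $\cb$'s at the right end of the reduced word.

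Fix $p_\fo,p_\so,p_\db,p_\eb\ge0$ with $p_\fo+p_\so\le1$ and $p_\db+p_\eb<1$. Let $(X_j)_{j\in\Z}$ be i.i.d.\ symbols with $\PP(\theta)=p_\theta/2$ for $\theta\in\{\db,\eb,\fo,\so\}$ and
\[
\PP(\hb)=\PP(\cb)=\frac{1-p_\db-p_\eb}{4},\qquad \PP(\ho)=\PP(\co)=\frac{1-p_\fo-p_\so}{4},
\]
and let $\cF_j$ be the $\sigma$-algebra generated by $(X_i)_{i\le j}$. Set
\begin{equation}\label{eqn-param}
p=p_\so-p_\fo,\qquad q=p_\db-p_\eb,\qquad a=\frac{p+q}{2},\qquad y=\frac{1-p}{1+p},\qquad z=\frac{1+q}{1-q}.
\end{equation}
Then $|q|<1$, and $y\le z$ if and only if $a\ge0$.

Lemma~\ref{lem-stack} in the appendix shows that a.s., for each $j$, reading $X_i\cdots X_j$ leaves the same burger on top of the stack for all sufficiently negative $i$. We call it the \emph{top burger at time $j$}. Let $\sigma_j\in\{\pm1\}$ be its type, and let $N_j\ge1$ be its \emph{age}, meaning that it was produced at time $j-N_j+1$. Let $X'_j\in\Theta_0$ be the symbol which $X_j$ acts as, given the top burger at time $j-1$. The triple $(\sigma_j,N_j,X_j')$ is a fixed function of $(X_j,X_{j-1},\dots)$. Whenever we speak of the stack during a finite interval of time, we mean a reading started early enough to show the correct top burger throughout that interval.

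For a word $x$ in $\Theta_0$, let $d(x)$ be the number of $\hb$'s minus the number of $\ho$'s, and let $d^*(x)$ be the number of $\cb$'s minus the number of $\co$'s. The \emph{count} and the \emph{discrepancy} of $x$ are
\[
\cC(x)=d(x)+d^*(x)\qquad\text{and}\qquad \cD(x)=d(x)-d^*(x).
\]
Put $\ep_j=\cC(X_j')$ and $\xi_j=\cD(X'_j)$. Both take values in $\{\pm1\}$, and the $\ep_j$ are i.i.d.\ fair signs. Given $\cF_{j-1}$, for $s=\pm1$ the symbol $X_j'$ is
\begin{equation}\label{eqn-step}
\text{a burger of type $s$ w.p.\ }\frac{1+qs\sigma_{j-1}}4,\qquad
\text{an order for type $s$ w.p.\ }\frac{1-ps\sigma_{j-1}}4 .
\end{equation}
In particular,
\begin{equation}\label{eqn-drift}
\E(\ep_j\mid\cF_{j-1})=0\qquad\text{and}\qquad\E(\xi_j\mid\cF_{j-1})=a\sigma_{j-1}.
\end{equation}
By \emph{symmetry} we mean the exchange $\hb\leftrightarrow\cb$, $\ho\leftrightarrow\co$. It preserves the law of $X$, fixes $\ep_j$ and $N_j$, and changes the signs of $\xi_j$ and $\sigma_j$.

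\subsection{Statement of main results}

Let $\vec d:\Z\to\Z^2$ be the walk with $\vec d(0)=0$ and $\vec d(j)-\vec d(j-1)=(d(X_j'),d^*(X_j'))$. Extend it to $\R$ by linear interpolation, and set $Z^n(t)=n^{-1/2}\vec d(nt)$.

\begin{thm}\label{thm-main}
Suppose $y\le z$. As $n\to\infty$, the path $Z^n$ converges in law, for the topology of uniform convergence on compact subsets of $\R$, to a two-sided Brownian motion $Z=(U,V)$ with $Z(0)=0$ and
\begin{equation}\label{eqn-cov}
\Var U(t)=\Var V(t)=\frac{1+z}{2(1+y)}\,|t|,\qquad \Cov(U(t),V(t))=-\frac{z-y}{2(1+y)}\,|t| .
\end{equation}
\end{thm}

In~\cite{GKMW} the walk is given the opposite sign at negative times. This makes no difference, since changing that sign is a continuous operation which preserves the law of $Z$. So Theorem~\ref{thm-main} contains both scaling limit theorems of that paper, as follows.

\begin{cor}[{\cite[Thms.~1.14 and~1.15]{GKMW}}]\label{cor-GKMW}
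If $y=0$, then $Z^n$ converges to a Brownian motion with variances $(1+z)|t|/2$ and covariance $-z|t|/2$. If $y\le1\le z$, then $Z^n$ converges to a Brownian motion with variances and covariance
\[
\frac12\left(1+\frac{(z-y)\chi}{(y+1)(z+1)}\right)|t|\qquad\text{and}\qquad-\frac{(z-y)\chi}{2(y+1)(z+1)}\,|t| ,
\]
where $\chi\in(1,\infty)$ depends only on $y$ and $z$, equals $2$ if $z=1$, and equals $z+1$ if $y=0$.
\end{cor}

Indeed, these formulas are~\eqref{eqn-cov} with $\chi=z+1$. The fact that $\chi=z+1$ throughout the range answers the first open problem of~\cite[\S~4]{GKMW}. The cases $0<y\le z<1$ and $1<y\le z$ of Theorem~\ref{thm-main} settle part of the second. The SLE parameter is given by $\cos(4\pi/\kappa)=(z-y)/(1+z)$.

\subsection{Outline}

By~\eqref{eqn-drift}, the only obstacle to $\vec d$ being a martingale is the drift $a\sigma_j$, so we need to know how quickly the type of the top burger is forgotten. In Section~\ref{sec-age} we show that $\E(N_0)<\infty$ when $a>0$, and we compute the asymptotic variance of the discrepancy. In Section~\ref{sec-conv} we deduce that the total expected future drift is bounded, and conclude. Section~\ref{sec-open} lists two questions which remain, and Appendix~\ref{sec-appendix} checks that the top burger is well defined.

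\section{The age of the top burger}
\label{sec-age}

Throughout this section we write $N=N_0$ and $\sigma=\sigma_0$. For $n\ge0$, let $\cC_n$ and $\cD_n$ be the count and the discrepancy of $X'_{-n+1}\cdots X'_0$.

The idea is to evaluate the mean of $\cD_n^2-\cC_n^2=-4dd^*$ in two ways. Removing the last symbol shows that this mean grows linearly in $n$ when $a>0$. Removing the last $N$ symbols shows that it grows by only a bounded amount over a stretch of length $N$. The two are compatible only if $\E(N)<\infty$.

\subsection{Renewal at the top burger}

Let $L=1-\cC_N$. The next lemma describes the last $N$ symbols, and says that they depend on the earlier ones only through the sign $\sigma$.

\begin{lem}\label{lem-renewal}
\begin{enumerate}
\item If $n<N$, then $|\cD_n|\le-\cC_n$.
\item We have $0\le L<N$ and $\sigma\cD_N=1+L$.
\item For $k\ge1$, $l\ge0$, and $s=\pm1$,
\begin{equation}\label{eqn-renewal}
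\PP(N=k,\,L=l,\,\sigma=s\mid\cF_{-k})=\frac{1+qs\sigma_{-k}}{2}\;\PP(N=k,\,L=l).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Every burger produced after the top burger has been consumed by time $0$, since otherwise it would lie above the top burger. So if $n<N$, each burger in $X'_{-n+1}\cdots X'_0$ is consumed by an order in this word. The word therefore has $d\le0$ and $d^*\le0$, which is assertion~1.

For assertion~2, assume by symmetry that $\sigma=1$. The top burger is a hamburger which survives until time $0$, so each $\ho$ in $X'_{-N+2}\cdots X'_0$ consumes a hamburger produced after it. Hence $X'_{-N+2}\cdots X'_0$ has $d=0$ and $-N<d^*\le0$. Including the top burger gives $d=1$ and $d^*=-L$, as required.

For assertion~3, let $b\in\{\hb,\cb\}$ be the burger of type $s$. Let $A_s$ be the event that the word $bX_{-k+2}\cdots X_0$ has $1-l$ more burgers than orders and that, when it is read from an empty stack, its first burger is on top at the end. Until a given burger is consumed, what happens to it and to the burgers above it does not depend on the burgers below it. Thus
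\[
\{N=k,\,L=l,\,\sigma=s\}=\{X'_{-k+1}=b\}\cap A_s .
\]
The event $A_s$ is independent of $\cF_{-k+1}$, and $\PP(A_1)=\PP(A_{-1})$ by symmetry. By~\eqref{eqn-step}, the left side of~\eqref{eqn-renewal} equals $\frac14(1+qs\sigma_{-k})\PP(A_1)$. Summing over $s$ gives $\PP(N=k,L=l)=\frac12\PP(A_1)$, and~\eqref{eqn-renewal} follows.
\end{proof}

\subsection{Moments at a geometric time}

To turn~\eqref{eqn-renewal} into relations between numbers, we take the length of the word to be memoryless. Fix $r\in(0,1)$, and let $\tau$ be independent of $X$ with $\PP(\tau\ge n)=r^n$ for $n\ge0$. Then $\E(\cC_\tau)=0$ and $\E(\cC_\tau^2)=\E(\tau)=r/(1-r)$. Define
\[
u=\PP(N\le\tau)=\E(r^N),\qquad v=\E(L;\,N\le\tau),\qquad G=\E(\sigma\cD_\tau),\qquad R=\E(\cD_\tau^2-\cC_\tau^2).
\]
All of the random variables averaged here and in the next proof are bounded by a polynomial in $\tau$, so are integrable.

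\begin{lem}\label{lem-moments}
We have
\begin{gather}
R=2aG\,\E(\tau),\label{eqn-forward}\\
\E(|\cC_\tau|;\,N>\tau)=u-v,\label{eqn-count}\\
2v\le(1-qu)G\le2u,\label{eqn-G}\\
(1-u)R\le4v+2q(u+v)G.\label{eqn-R}
\end{gather}
\end{lem}

\begin{proof}
First we remove the last symbol. Condition on $\{\tau\ge1\}$, and let $\cC'$ and $\cD'$ be the count and the discrepancy of $X'_{-\tau+1}\cdots X'_{-1}$. Then $(\cC',\cD',\sigma_{-1})$ has the unconditioned law of $(\cC_\tau,\cD_\tau,\sigma)$, and
\[
\cD_\tau^2-\cC_\tau^2=(\cD')^2-(\cC')^2+2\xi_0\cD'-2\ep_0\cC' .
\]
By~\eqref{eqn-drift} we get $R=r(R+2aG)$, which is~\eqref{eqn-forward}.

Next we remove the last $N$ symbols. On $\{N\le\tau\}$, let $\wt\cC$ and $\wt\cD$ be the count and the discrepancy of $X'_{-\tau+1}\cdots X'_{-N}$. By assertion~2 of Lemma~\ref{lem-renewal},
\begin{align*}
\cC_\tau&=1-L+\wt\cC,\\
\sigma\cD_\tau&=1+L+\sigma\wt\cD,\\
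\cD_\tau^2-\cC_\tau^2&=4L+2(1+L)\sigma\wt\cD-2(1-L)\wt\cC+\wt\cD^2-\wt\cC^2 .
\end{align*}
Condition on $\{N=k\le\tau,\,L=l\}$. Then $\tau-k$ is independent of $X$ and has the original law of $\tau$. By~\eqref{eqn-renewal} and stationarity, $(\wt\cC,\wt\cD,\sigma_{-k})$ has the unconditioned law of $(\cC_\tau,\cD_\tau,\sigma)$, and given this triple, $\sigma$ has mean $q\sigma_{-k}$. So the conditional means of $\wt\cC$, $\sigma\wt\cD$, and $\wt\cD^2-\wt\cC^2$ are $0$, $qG$, and $R$. Averaging over $k$ and $l$ gives
\begin{align*}
0&=\E(\cC_\tau;\,N>\tau)+u-v,\\
G&=\E(\sigma\cD_\tau;\,N>\tau)+u+v+quG,\\
R&=\E(\cD_\tau^2-\cC_\tau^2;\,N>\tau)+4v+2q(u+v)G+uR .
\end{align*}
On $\{N>\tau\}$ we have $|\cD_\tau|\le-\cC_\tau$, by assertion~1 of Lemma~\ref{lem-renewal}. The first line is therefore~\eqref{eqn-count}. The expectation in the second line is then at most $u-v$ in absolute value, which gives~\eqref{eqn-G}. The expectation in the third line is non-positive, which gives~\eqref{eqn-R}.
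\end{proof}

\begin{prop}\label{prop-age}
If $a>0$, then $\E(N)\le2/a$. If $a\ge0$, then
\begin{equation}\label{eqn-var}
\lim_{r\uparrow1}\frac{\E(\cD_\tau^2)}{\E(\tau)}=1+\frac{4a}{1-q}.
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eqn-forward}, the ratio in~\eqref{eqn-var} equals $1+2aG$. This settles the case $a=0$, so assume $a>0$. Then $p>-1$, so by~\eqref{eqn-step} it holds with positive probability that $X'_{-1}X'_0=\hb\co$, in which case $L=1$. Hence $v>0$, and $G>0$ by~\eqref{eqn-G}. Using~\eqref{eqn-forward}, \eqref{eqn-R}, and then the bound $4v\le2(1-qu)G$ from~\eqref{eqn-G}, we find
\[
2aG\,(1-u)\E(\tau)\le4v+2q(u+v)G\le2(1+qv)G\le4G ,
\]
where the last step uses $v\le u\le1$. Dividing by $2aG$ gives
\[
\E(r+r^2+\dots+r^N)=(1-u)\E(\tau)\le 2/a .
\]
Letting $r\uparrow1$ yields $\E(N)\le2/a$.

Now $u\to1$ as $r\uparrow1$. By~\eqref{eqn-count} and dominated convergence,
\[
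0\le u-v\le\E(N;\,N>\tau)=\E\big(N(1-r^N)\big)\to0 .
\]
So also $v\to1$, and~\eqref{eqn-G} shows that $G\to2/(1-q)$. This proves~\eqref{eqn-var}.
\end{proof}

\section{Convergence to correlated Brownian motion}
\label{sec-conv}

We now prove Theorem~\ref{thm-main}. The top burger at time $n$ can remember $\cF_0$ in two ways: it may have been produced by time $0$, or it may have inherited a bias $q$ from the burger on which it was placed. The first is unlikely by Proposition~\ref{prop-age}, and the second is a contraction since $|q|<1$.

\begin{lem}\label{lem-memory}
If $a>0$, then a.s.\ $\sum_{n\ge0}|\E(\sigma_n\mid\cF_0)|\le\E(N)/(1-|q|)<\infty$.
\end{lem}

\begin{proof}
Write $m_n=\E(\sigma_n\mid\cF_0)$. For $1\le k\le n$ we have $\cF_0\subset\cF_{n-k}$, so~\eqref{eqn-renewal}, translated by $n$ and summed over $l$, gives
\[
\PP(N_n=k\mid\cF_0)=\PP(N=k)\qquad\text{and}\qquad\E(\sigma_n\mathbf 1_{\{N_n=k\}}\mid\cF_0)=q\,\PP(N=k)\,m_{n-k}.
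\]
The first identity implies $\PP(N_n>n\mid\cF_0)=\PP(N>n)$. Therefore
\[
|m_n|\le\PP(N>n)+|q|\sum_{k=1}^n\PP(N=k)\,|m_{n-k}| .
\]
Summing over $0\le n\le M$ gives $\sum_{n=0}^M|m_n|\le\E(N)+|q|\sum_{n=0}^M|m_n|$. Rearrange and let $M\to\infty$.
\end{proof}

We use the following standard form of the martingale invariance principle. It is a special case of~\cite[Ch.~7, Thm.~1.4]{EK}, whose hypothesis on quadratic covariations is supplied by the ergodic theorem.

\begin{thm}\label{thm-mart}
Let $(\zeta_j)_{j\in\Z}$ be a bounded, stationary, ergodic sequence in $\R^2$ which is adapted to a filtration $(\cF_j)$ and satisfies $\E(\zeta_j\mid\cF_{j-1})=0$. Then $t\mapsto n^{-1/2}\sum_{j=1}^{nt}\zeta_j$, linearly interpolated, converges in law uniformly on compact subsets of $[0,\infty)$ to a centered Brownian motion with covariance matrix $\E(\zeta_0\zeta_0^{\mathsf T})$ per unit time.
\end{thm}

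\begin{proof}[Proof of Theorem~\ref{thm-main}]
Define
\[
\psi_j=\sum_{n\ge1}\E(\xi_{j+n}\mid\cF_j),\qquad\eta_j=\xi_j+\psi_j-\psi_{j-1}.
\]
By~\eqref{eqn-drift}, the $n$th term of the series is $a\,\E(\sigma_{j+n-1}\mid\cF_j)$. So the sum of the absolute values of the terms is bounded by a deterministic constant $K$: this is trivial if $a=0$ and is Lemma~\ref{lem-memory} if $a>0$. By the tower property, $\E(\xi_j+\psi_j\mid\cF_{j-1})=\psi_{j-1}$, that is, $\E(\eta_j\mid\cF_{j-1})=0$. The pair $\zeta_j=(\ep_j,\eta_j)$ is a fixed bounded function of $(X_j,X_{j-1},\dots)$. Hence $(\zeta_j)$ is stationary and ergodic, and Theorem~\ref{thm-mart} applies to it. Moreover, over any interval of indices the sums of the $\xi_j$ and of the $\eta_j$ differ by at most $2K$.

We next compute the covariance matrix of $\zeta_0$. Clearly $\E(\ep_0^2)=1$. The symmetry fixes $\ep_0$ and changes the sign of $\eta_0$, so $\E(\ep_0\eta_0)=0$. Since the $\eta_j$ are orthogonal, $\eta_{-\tau+1}+\dots+\eta_0$ has second moment $\E(\eta_0^2)\E(\tau)$, and it is within $2K$ of $\cD_\tau$. Thus
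\[
\Big|\sqrt{\E(\cD_\tau^2)}-\sqrt{\E(\eta_0^2)\E(\tau)}\Big|\le2K .
\]
Dividing by $\sqrt{\E(\tau)}$, letting $r\uparrow1$, and using~\eqref{eqn-var} and~\eqref{eqn-param}, we obtain
\[
\E(\eta_0^2)=1+\frac{4a}{1-q}=1+\frac{2(z-y)}{1+y}.
\]

The increments of $\vec d$ are $\frac12(\ep_j+\xi_j,\,\ep_j-\xi_j)$. It follows that $Z^n|_{[0,\infty)}$ converges in law to a Brownian motion whose variances are $\frac14(1+\E(\eta_0^2))$ and whose covariance is $\frac14(1-\E(\eta_0^2))$ per unit time. These are the values in~\eqref{eqn-cov}.

Finally, let $T$ be a positive integer. By stationarity, the path $t\mapsto Z^n(t-T)-Z^n(-T)$, $t\ge0$, has the law of $Z^n|_{[0,\infty)}$. Subtracting its value at $t=T$ recovers $Z^n|_{[-T,\infty)}$. Hence $Z^n\to Z$ in law on $[-T,\infty)$ for every $T$, which completes the proof.
\end{proof}

\section{Open problems}
\label{sec-open}

\begin{enumerate}
\item Does Theorem~\ref{thm-main} hold for $z<y<1+2z$, which is the rest of the range where the covariance matrix in~\eqref{eqn-cov} is non-degenerate? For $z=1$ it does, by~\cite[Thm.~2.5]{She}. Lemmas~\ref{lem-renewal} and~\ref{lem-moments} hold for all parameter values, but they give no bound on $N$ when $a<0$.
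\item Can the bounded martingale approximation of Section~\ref{sec-conv} be used to prove the finite-volume scaling limit asked for in~\cite[\S~4]{GKMW}?
\end{enumerate}

\appendix

\section{Basic properties of the stack}
\label{sec-appendix}

Let $B(i,j)$ be the stack left by reading $X_i\cdots X_j$, with each burger labeled by the time at which it was produced. The following lemma shows that the top burger of Section~\ref{sec-model} is well defined. The argument for its second assertion is that of~\cite[Lem.~A.3 and Cor.~A.4]{GKMW}, and is included for completeness.

\begin{lem}\label{lem-stack}
If $i'\le i\le j$, then $B(i,j)$ is a (possibly empty) top segment of $B(i',j)$. Almost surely, for each $j$ there is an $i\le j$ with $B(i,j)\ne\emptyset$.
\end{lem}

\begin{proof}
We prove the first assertion by induction on $j$, starting from $B(i,i-1)=\emptyset$. If $B(i,j)=\emptyset$ and $X_{j+1}\notin\{\hb,\cb\}$, then $B(i,j+1)=\emptyset$ and there is nothing to prove. Otherwise $X_{j+1}$ acts as the same element of $\Theta_0$ in both readings. A burger is added to both stacks. An order either removes the same burger from both, or finds no burger of its type in the segment $B(i,j)$ and leaves that segment unchanged in both.

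For the second assertion we may take $j=0$. As $i$ decreases, the number of burgers minus the number of orders in $X_i\cdots X_0$ performs a simple random walk. For $m\ge1$, let $i_m$ be the first index at which this walk equals $m$. Then every non-empty prefix of $X_{i_m}\cdots X_0$ has more burgers than orders. Given which symbols of $X$ are burgers, the symbols $X_{i_m}$ are independent, and each lies in $\{\hb,\cb\}$ with probability $1-p_\db-p_\eb>0$. So a.s.\ $X_{i_m}\in\{\hb,\cb\}$ for some $m$. No symbol is skipped while the stack is non-empty, and each order removes at most one burger. By induction on $k\in\{i_m,\dots,0\}$, the size of $B(i_m,k)$ is therefore at least the excess of burgers over orders in $X_{i_m}\cdots X_k$, which is positive.
\end{proof}

\end{document}
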